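\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\bO}{\partial\Omega}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Selection of the slowest diffuser in every habitat]
{Selection of the slowest diffuser among any number of species
under conditions independent of the habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
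Dockery, Hutson, Mischaikow and Pernarowski conjectured that, among
$N$ competing species which differ only in their diffusion rates
$d_1<\dots<d_N$, the slowest one excludes all the others.
For $N\ge4$, the known sufficient conditions involve the habitat.
We prove the conjecture for every $N$, every domain and every
admissible resource, including those which change sign, when
$(d_N-d_2)^2(d_N-d_1)<d_1(d_2-d_1)^2$, and also when
$(d_N/d_2-1)\log(2d_2/(d_2-d_1))$ is below an absolute constant.
For the Dirichlet problem with a constant or superharmonic resource,
we obtain the same conclusion for all diffusion rates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the limit, as $t\to\infty$, of the solutions
$(u_1,\dots,u_N)$ of the competition--diffusion system
\[
{\rm (C)}\qquad
\begin{cases}
(u_i)_t=d_i\Delta u_i+u_i\Big(m(x)-\displaystyle\sum_{j=1}^N u_j\Big)
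&\text{in }\Om\times(0,\infty),\\
\partial_\nu u_i=0&\text{on }\bO\times(0,\infty),\\
u_i(x,0)=f_i(x)&\text{on }\cO,
\end{cases}
\]
for $i=1,\dots,N$. Here $N\ge2$, $\Om\subset\R^n$ is a bounded smooth
domain with outer normal $\nu$, and $0<d_1<d_2<\dots<d_N$ are constants.
Whenever we deal with (C), we assume the following.
\begin{itemize}
\item[(A1)] The resource $m$ is H\"older continuous on $\cO$ and
nonconstant, and $\int_\Om m\,dx\ge0$.
\item[(A2)] Each $f_i\in C(\cO)$ is nonnegative and not identically zero.
\end{itemize}
We call $(\Om,m)$ the \emph{habitat}. By (A1), the problem
\begin{equation}\label{theta}
d_1\Delta\theta+\theta(m-\theta)=0\quad\text{in }\Om
\end{equation}
with $\partial_\nu\theta=0$ on $\bO$ has a unique positive solution
(see \cite{CC}). We say that \emph{the slowest species is selected} if
every solution satisfies
\begin{equation}\label{select}
(u_1,u_2,\dots,u_N)(\cdot,t)\to(\theta,0,\dots,0)
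\quad\text{uniformly on }\cO\text{ as }t\to\infty.
\end{equation}

\subsection{Background: The Slow-Dispersal Conjecture}
System (C) models phenotypes which use one resource in the same way
and move at different rates. All of them have the growth rate
$h:=m-\sum_ju_j$. If $h$ is nonconstant and independent of $t$, then
the principal eigenvalue
\[
\max\Big\{\int_\Om\big(h\varphi^2-d|\nabla\varphi|^2\big)\,dx\ :\
\varphi\in H^1(\Om),\ \int_\Om\varphi^2\,dx=1\Big\}
\]
is strictly decreasing in $d$. A slower species therefore invades a
faster one which is at equilibrium, as Hastings \cite{H} observed.
Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP} proved
\eqref{select} for $N=2$ and conjectured it for all $N$.

Away from equilibrium $h$ depends on $t$, and an environment which
varies in time can favor the faster species \cite{HMP}. One has to
show that the community does not create such an environment by itself.
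For $N=2$ this follows from the comparison principle for competitive
systems, which is not available when $N\ge3$.

\subsection{Main Results}
Cantrell and Lam \cite{CL} proved the conjecture for any $N$ when each
rate is sufficiently close to one of two prescribed values. Their proof
perturbs a Morse decomposition, and the required closeness depends on
the habitat. Lam and Lou \cite{LL} treated communities whose rates all
exceed a threshold determined by the habitat. Liang and Xu \cite{LX}
needed only $d_3$ to be large, and also treated nearly constant resources.

The works closest to ours use Lyapunov functionals. Qi and Wang
\cite{QW1} settled the case $N=3$. In \cite{QW2} they proved
\eqref{select} for any $N$ when the two lowest Neumann eigenvalues of
$-d_2\Delta-m$ have a nonnegative sum. Yan and Lam \cite{YL} gave a
computer-assisted proof for all $N$ and all rates when the habitat has
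small contrast, for instance when $0<\max m\le\frac74\min m$.

For $N\ge4$, each of these results has a hypothesis involving $\Om$ or
$m$. To our knowledge, no list of four distinct rates was known for
which the conjecture holds in every habitat. Our aim is to give
conditions on the rates alone.

Let us describe the difficulty informally. Put $Z:=u_2+\dots+u_N$, and
let $\bar d:=Z^{-1}\sum_{j\ge2}d_ju_j$ be the mean rate of the
competitors. Diffusion decreases $\frac12\int_\Om Z^2\,dx$ at the rate
\[
\int_\Om\big(\bar d\,|\nabla Z|^2+Z\,\nabla Z\cdot\nabla\bar d\big)\,dx.
\]
The last term has no sign. To control it we need convexity with respect
to the composition of the community, and we must gain this without
spoiling the sign of the competition terms. For this purpose we cut the
community at a variable rate $s$. The tails $Z_s:=\sum_{d_j>s}u_j$
satisfy
\[
\sum_{d_j>s}d_ju_j=sZ_s+\int_s^\infty Z_{s'}\,ds',\qquad
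\int_a^\infty\nabla Z_s\cdot\int_s^\infty\nabla Z_{s'}\,ds'\,ds
=\frac12\Big|\int_a^\infty\nabla Z_s\,ds\Big|^2.
\]
Thus the mixed terms of the different cuts add up to a square, whatever
the number of species. Averaging a two-species functional over the cuts
gives our first result.

\begin{thm}[An Explicit Range of Rates]\label{thm:1}
Assume {\rm (A1)}, {\rm (A2)} and
\begin{equation}\label{cond1}
(d_N-d_2)^2(d_N-d_1)<d_1(d_2-d_1)^2.
\end{equation}
Then the slowest species is selected.
\end{thm}

For example, in every habitat a species with rate $1$ excludes any
number of competitors with rates in $[2,\,2.75]$. The same is true
for the ranges $[1.1,\,1.28]$ and $[10,\,12.6]$.

When $d_2/d_1$ is large, \eqref{cond1} allows a spread $d_N-d_2$ of
order $\sqrt{d_1d_2}$. A second functional allows a spread proportional
to $d_2$, with only a logarithmic loss as $d_1$ approaches $d_2$.

\begin{thm}[Ranges of Proportional Width]\label{thm:2}
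There is an absolute constant $c_0>0$, independent of $N$, $n$, $\Om$,
$m$ and the rates, with the following property. If {\rm (A1)},
{\rm (A2)} hold and
\begin{equation}\label{cond2}
\Big(\frac{d_N}{d_2}-1\Big)\log\frac{2d_2}{d_2-d_1}\le c_0,
\end{equation}
then the slowest species is selected.
\end{thm}

In particular, the conjecture holds whenever $d_2\ge2d_1$ and
$d_N\le(1+c_0/2)d_2$. We have not computed $c_0$. These two theorems do
not settle the conjecture in full: we make no claim about (C) for lists
of rates which satisfy neither \eqref{cond1} nor \eqref{cond2}.

For a homogeneous habitat with a lethal exterior, no restriction on the
rates is needed. This is a special case of our last result, whose proof
is elementary.

\begin{thm}[Dirichlet Problems]\label{thm:3}
Replace the boundary condition in {\rm (C)} by $u_i=0$, and assume
{\rm (A2)} with $f_i=0$ on $\bO$. Let $m\in C^2(\cO)$ satisfy $m\ge0$
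and $\Delta m\le0$, and suppose that \eqref{theta} has a positive
solution $\theta$ with $\theta=0$ on $\bO$. Then \eqref{select} holds
for every $N$ and all rates $d_1<\dots<d_N$.
\end{thm}

Several ingredients come from earlier work. The reference profile of
Lemma \ref{lem:psi} and the parameters in \eqref{par2} are due to Qi and
Wang \cite{QW1}. The two-group function \eqref{pair} with $p=2$ is the
case $N=2$ of their functional in \cite{QW2}. Nested groups of species
are used by Yan and Lam \cite{YL} in a logarithmic functional. What we
add is the average of two-group functions over the cuts in Section
\ref{sec:explicit}, and the weighted entropy of the composition in
Section \ref{sec:prop}.

Section \ref{sec:crit} reduces \eqref{select} to two pointwise
inequalities. Sections \ref{sec:explicit}, \ref{sec:prop} and
\ref{sec:dir} contain the proofs of Theorems \ref{thm:1}, \ref{thm:2}
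and \ref{thm:3}, respectively.

\medskip\noindent
{\bf Notations.}
We write $\xi_+:=\max\{\xi,0\}$, and $\bone$ is an indicator function.
The symbol $\nabla$ always means the gradient in $x$. For a function
$\Phi$ of $r=(r_1,\dots,r_N)$, we set $\Phi_i:=\partial\Phi/\partial r_i$,
and $\nabla\Phi_i$ is the gradient of $x\mapsto\Phi_i(r(x,t))$.

\section{A Convergence Criterion}\label{sec:crit}

We use the following standard facts (see \cite{CC,DHMP}). Problem (C)
has a unique global solution, which is bounded, and is classical and
positive on $\cO\times(0,\infty)$. If $t_l\to\infty$, then a subsequence
of $u(\cdot,t_l+\cdot)$ converges locally uniformly on $\cO\times\R$ to a
nonnegative classical solution. Finally, a positive steady state of a
scalar logistic equation, if there is one, is unique and attracts all
positive solutions uniformly.

\begin{lem}[Reference Profiles, cf.\ {\cite[Section 3.1]{QW1}}]\label{lem:psi}
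For each $D\in[0,1)$ there is a positive nonconstant $\psi\in C^2(\cO)$
with $\partial_\nu\psi=0$ on $\bO$ and
\begin{equation}\label{psi}
m-\psi=-d_1\frac{\Delta\psi}{\psi}+d_1D|\nabla\log\psi|^2\quad\text{in }\Om.
\end{equation}
\end{lem}

\begin{proof}
For $V=\psi^{1-D}$ and $d=d_1/(1-D)$, equation \eqref{psi} reads
\[
d\Delta V+V\big(m-V^{1/(1-D)}\big)=0.
\]
By (A1), constants have a nonnegative Rayleigh quotient for $d\Delta+m$
and are not eigenfunctions. Hence the principal Neumann eigenvalue is
positive. A small multiple of the principal eigenfunction is then a
subsolution, and a large constant is a supersolution, so a positive
solution $V$ exists. If $\psi$ were constant, \eqref{psi} would make $m$
constant.
\end{proof}

Fix $p\in(1,2]$ and $D\in[0,1)$, to be chosen in each application, and set
\[
r_i:=\frac{u_i}{\psi},\qquad v:=r_1,\qquad z:=\sum_{j\ge2}r_j,\qquad
k:=\nabla\log\psi.
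\]
For $\Phi\in C^2((0,\infty)^N)$ define $E[\Phi]:=\sum_ir_i\Phi_i$ and
\begin{equation}\label{Q}
\begin{split}
Q[\Phi]:={}&\sum_{i=1}^Nd_i\big(\nabla\Phi_i+(p-1)\Phi_ik\big)\cdot(\nabla r_i+r_ik)\\
&-d_1k\cdot\nabla E[\Phi]-d_1(p-1+D)E[\Phi]\,|k|^2.
\end{split}
\end{equation}
Both expressions are linear in $\Phi$.

\begin{lem}[Dissipation Identity]\label{lem:id}
For $t>0$,
\[
-\frac{d}{dt}\int_\Om\psi^p\,\Phi(r)\,dx
=\int_\Om\psi^p\,Q[\Phi]\,dx+\int_\Om\psi^{p+1}(v+z-1)E[\Phi]\,dx.
\]
\end{lem}

\begin{proof}
The left-hand side is $-\sum_i\int_\Om\psi^{p-1}\Phi_i\,(u_i)_t\,dx$, and
\[
(u_i)_t=d_i\Delta u_i+(m-\psi)u_i-\psi(v+z-1)u_i.
\]
Since $\nabla u_i=\psi(\nabla r_i+r_ik)$, an integration by parts turns
the diffusion terms into the first line of \eqref{Q}. With $E=E[\Phi]$,
equation \eqref{psi} gives
\begin{align*}
-\int_\Om\psi^p(m-\psi)E\,dx
&=d_1\int_\Om\big(\psi^{p-1}E\,\Delta\psi-D\psi^pE|k|^2\big)\,dx\\
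&=-d_1\int_\Om\psi^p\big(k\cdot\nabla E+(p-1+D)E|k|^2\big)\,dx.
\end{align*}
The remaining term is the last integral in the statement.
\end{proof}

\begin{prop}[Convergence Criterion]\label{prop:crit}
Suppose that $\Phi\ge0$ and that, for some $c>0$,
\[
(v+z-1)E[\Phi]\ge0\quad\text{and}\quad Q[\Phi]\ge c\,z^p|k|^2
\quad\text{in }\Om\times(0,\infty).
\]
Then \eqref{select} holds.
\end{prop}

\begin{proof}
Lemma \ref{lem:id} yields $\int_1^\infty\!\int_\Om z^p|k|^2\,dx\,dt<\infty$.
Let $u^\infty$ be a limit of translates $u(\cdot,t_l+\cdot)$ with
$t_l\to\infty$. For $j\ge2$, the function $u_j^\infty$ vanishes at all
times on the nonempty open set $\{k\ne0\}$. By the strong maximum
principle, $u^\infty_j\equiv0$. Hence $u_2+\dots+u_N\to0$ uniformly.

Let $0<\eta<\min\theta$. For large $t$, $u_1$ is a subsolution of the
logistic equation with resource $m$, and a supersolution of the one with
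resource $m-\eta$. The latter has the stationary subsolution
$(1-\eta/\min\theta)\theta$, and hence a positive steady state above it.
By comparison, every uniform limit point of $u_1(\cdot,t)$ lies between
$(1-\eta/\min\theta)\theta$ and $\theta$. We conclude by letting $\eta\to0$.
\end{proof}

Both of our functionals start from the two-group function
\begin{equation}\label{pair}
A(X)+\frac{Y^p}{p},\qquad
A(X):=\int_X^\infty\frac{(1-\xi)_+^p}{\xi}\,d\xi\qquad(X>0,\ Y\ge0).
\end{equation}
The function $A$ is nonnegative and of class $C^2$. With $w=(1-X)_+$,
\begin{equation}\label{A}
XA'(X)=-w^p,\qquad X^2A''(X)=w^p+pXw^{p-1},
\end{equation}
and
\begin{equation}\label{sign}
(X+Y-1)(Y^p-w^p)\ge0.
\end{equation}
Indeed, the first factor equals $Y-w$ if $X\le1$, and both factors are
nonnegative if $X>1$.

\section{An Explicit Range of Rates}\label{sec:explicit}

\subsection{The functional}
A dilation of $\Om$ multiplies all rates by the same constant and
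preserves \eqref{cond1}, so we may assume $d_1=1$. Put $a:=d_2$. By
\eqref{cond1} we can fix $b\ge d_N$ with $b>a$ such that the numbers
\[
\gam:=a-1,\qquad \ell:=b-a,\qquad B:=b-1=\gam+\ell
\]
satisfy
\begin{equation}\label{ell}
\ell^2B<\gam^2,\qquad\text{and in particular}\qquad\ell^2<\gam.
\end{equation}
We choose
\[
p:=2,\qquad D:=\frac{\gam}{a+1},\qquad\lambda:=\frac{\gam}{2aB},
\]
and write $\av{\varphi_s}:=\ell^{-1}\int_a^b\varphi_s\,ds$. For
$s\in[1,b]$ let
\[
X_s:=\sum_{d_i\le s}r_i,\qquad Y_s:=\sum_{d_i>s}r_i,\qquad w_s:=(1-X_s)_+.
\]
Then $X_s+Y_s=v+z$ for all $s$, and $(X_s,Y_s)=(v,z)$ for $1\le s<a$.
Moreover,
\begin{equation}\label{abel}
\begin{split}
\sum_{d_i>s}(d_i-1)r_i&=(s-1)Y_s+\int_s^bY_{s'}\,ds',\\
\sum_{d_i\le s}(d_i-1)r_i&=(s-1)X_s-\int_1^sX_{s'}\,ds'.
\end{split}
\end{equation}
We take $\Phi:=\Phi^++\Phi^-$, where
\[
\Phi^+:=\frac{z^2}{2}+\frac\lambda2\av{Y_s^2},\qquad
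\Phi^-:=A(v)+\lambda\av{A(X_s)}.
\]
The averages are finite sums, so $\Phi\in C^2$. Since $p=2$ and $d_1=1$,
formula \eqref{Q} becomes, for any $\Psi\in C^2$,
\begin{equation}\label{Q2}
Q[\Psi]=\sum_i\nabla\Psi_i\cdot\nabla r_i
+\sum_i(d_i-1)(\nabla\Psi_i+\Psi_ik)\cdot(\nabla r_i+r_ik)-DE[\Psi]\,|k|^2.
\end{equation}

\subsection{Estimates for fast groups and slow groups}

\begin{lem}[Fast Groups]\label{lem:fast}
There is $c=c(a,b)>0$ such that $Q[\Phi^+]\ge cz^2|k|^2$.
\end{lem}

\begin{proof}
Set $G_s:=\nabla Y_s+Y_sk$ and $H_s:=G_s-Y_sk/s$. By \eqref{Q2} and
\eqref{abel},
\begin{align}
Q[Y_s^2/2]&=|G_s-Y_sk|^2+(s-1)|G_s|^2-DY_s^2|k|^2+G_s\cdot\int_s^bG_{s'}\,ds'
\label{QY}\\
&=s|H_s|^2+\Big(1-\frac1s-D\Big)Y_s^2|k|^2+G_s\cdot\int_s^bG_{s'}\,ds'.\notag
\end{align}
For $s\ge a$ we have $1-1/s\ge\gam/a>D$. The last term has the average
$\frac\ell2|\av{G_s}|^2\ge0$. Therefore
\[
\av{Q[Y_s^2/2]}\ge a|\av{H_s}|^2.
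\]

Next we use \eqref{QY} with $s=1$. Writing $G:=G_1$, we have
\[
\int_1^bG_{s}\,ds=\gam G+\ell\av{H_s}+\vartheta zk,\qquad
\vartheta:=\int_a^b\frac{Y_s}{sz}\,ds.
\]
Here $0\le\vartheta\le\ell/a<1$ by \eqref{ell}. It follows that
\begin{align*}
Q[\Phi^+]&\ge a|G|^2-(2-\vartheta)G\cdot zk+(1-D)z^2|k|^2
+\ell\,G\cdot\av{H_s}+\lambda a|\av{H_s}|^2\\
&\ge a'|G|^2-2|G|\,z|k|+(1-D)z^2|k|^2,
\end{align*}
where
\[
a':=a-\frac{\ell^2}{4\lambda a}=a-\frac{\ell^2B}{2\gam}>a-\frac\gam2
=\frac{a+1}{2}=\frac1{1-D}.
\]
The lemma holds with $c=1-D-1/a'>0$.
\end{proof}

For the slow groups, the integral in \eqref{abel} has the unfavorable
sign. We can absorb it because the convexity of $A$ at $X_s$ decreases
with $s$.

\begin{lem}[Slow Groups]\label{lem:slow}
We have $Q[\Phi^-]\ge0$.
\end{lem}

\begin{proof}
Set $y_s:=\nabla\log X_s$, $\rho_s:=(1-X_s^2)_+$, and
\[
P_s:=\int_1^s\frac{X_{s'}}{X_s}\,y_{s'}\,ds',\qquad
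J_s:=\frac1{X_s}\sum_{d_i\le s}(d_i-1)r_i.
\]
By \eqref{A}, $X_sA'(X_s)=-w_s^2$ and $X_s^2A''(X_s)=\rho_s$. Hence
\eqref{Q2} and \eqref{abel} give
\begin{equation}\label{QX}
\begin{split}
Q[A(X_s)]
&=\rho_s|y_s|^2+(\rho_sy_s-w_s^2k)\cdot\big((s-1)y_s-P_s+J_sk\big)+Dw_s^2|k|^2\\
&=s\rho_s|y_s|^2-(\rho_sy_s-w_s^2k)\cdot P_s\\
&\qquad+\big(\rho_sJ_s-(s-1)w_s^2\big)\,y_s\cdot k+(D-J_s)w_s^2|k|^2.
\end{split}
\end{equation}
Let $\eta_s:=\sqrt{\rho_s}\,|y_s|$ and $\kappa:=w_1|k|$. For $s=1$ we get
$Q[A(v)]=\eta_1^2+D\kappa^2$.

\smallskip
{\bf Claim.} For every $s\in[1,b]$,
\[
Q[A(X_s)]\ge s\eta_s^2-(\eta_s+\kappa)\int_1^s\eta_{s'}\,ds'
-(s-1)\kappa(\eta_s+\kappa).
\]

If $X_s\ge1$, then the left-hand side and $\eta_s$ vanish, and the claim
is clear. Let $X_s<1$. For $s'\le s$ we have $X_{s'}\le X_s$ and
$\rho_{s'}\ge\rho_s$, so
$\sqrt{\rho_s}\,|P_s|\le\int_1^s\eta_{s'}\,ds'$. We also have
$w_s\le w_1$, $w_s\le\rho_s\le\sqrt{\rho_s}$, and
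\[
0\le J_s\le(s-1)\Big(1-\frac{v}{X_s}\Big)\le(s-1)w_1.
\]
Consequently $|\rho_sy_s-w_s^2k|\le\sqrt{\rho_s}\,(\eta_s+\kappa)$ and
$J_sw_s^2\le(s-1)w_1^2$, and both $\rho_sJ_s$ and $(s-1)w_s^2$ lie in
$[0,(s-1)w_1\sqrt{\rho_s}]$. Inserting these bounds into \eqref{QX}
proves the claim.

\smallskip
We now average the claim over $(a,b)$. Put $\bar\eta:=\av{\eta_s}$, and
note that $\int_1^s\eta_{s'}\,ds'=\gam\eta_1+\int_a^s\eta_{s'}\,ds'$ for
$s\ge a$. By Fubini's theorem,
\[
\Big\langle\eta_s\int_a^s\eta_{s'}\,ds'\Big\rangle=\frac\ell2\bar\eta^2,\qquad
\Big\langle(s-1)\eta_s+\int_a^s\eta_{s'}\,ds'\Big\rangle=B\bar\eta.
\]
Moreover, $\av{s-1}=B-\ell/2$, and
$\av{s\eta_s^2}\ge\bar\eta^2/\av{1/s}\ge\sqrt{ab}\,\bar\eta^2$, because
the logarithmic mean of $a$ and $b$ is at least their geometric mean. Thus
\[
Q[\Phi^-]\ge\eta_1^2-\lambda\gam\eta_1(\bar\eta+\kappa)+D\kappa^2
+\lambda\Big[\Big(\sqrt{ab}-\frac\ell2\Big)\bar\eta^2-B\bar\eta\kappa
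-\Big(B-\frac\ell2\Big)\kappa^2\Big].
\]
The first two terms add up to at least $-\lambda q(\bar\eta+\kappa)^2$,
where $q:=\lambda\gam^2/4\le\gam^2/(8a)$. Since
$D/\lambda=B+B\gam/(a+1)$, we obtain
\[
\lambda^{-1}Q[\Phi^-]\ge c_1\bar\eta^2-c_2\bar\eta\kappa+c_3\kappa^2,
\]
where
\[
c_1:=\sqrt{ab}-\frac\ell2-q,\qquad c_2:=B+2q,\qquad
c_3:=\frac{B\gam}{a+1}+\frac\ell2-q.
\]

It remains to check that $c_1>0$ and $c_2^2\le4c_1c_3$. Let
$\tau:=\gam/a\in(0,1)$. Using $\sqrt{ab}\ge a+\ell/2-\ell^2/(8a)$ and
$\ell^2+\gam^2\le\gam+\gam^2=a\gam$, we find
\[
c_1\ge a\Big(1-\frac\tau8\Big)>0,\qquad c_2\le B\Big(1+\frac\tau4\Big).
\]
As $(1+\tau/4)^2\le(1+\tau)(1-\tau/8)$ on $[0,1]$, this gives
\[
\frac{c_2^2}{4c_1}\le\frac{B^2(1+\tau)}{4a}
\le\frac{B\gam(1+\tau)}{4a}+\frac{B\ell}{2a}.
\]
On the other hand, $a/(a+1)=1/(2-\tau)\ge1/2+\tau/4$ and
$q\le B\gam/(8a)$, so
\[
c_3\ge\frac{B\gam}{a}\Big(\frac38+\frac\tau4\Big)+\frac\ell2.
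\]
Since $B-a=\ell-1$, we conclude that
\[
c_3-\frac{c_2^2}{4c_1}\ge\frac{B\gam-4\ell(\ell-1)}{8a}.
\]
This is positive if $\ell\le1$. It is also positive if $\ell>1$, because
then $4\ell(\ell-1)\le\ell^3\le\ell^4<\gam^2\le B\gam$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:1}}]
We have $\Phi\ge0$ and
$E[\Phi]=(Y_1^2-w_1^2)+\lambda\av{Y_s^2-w_s^2}$. Since $X_s+Y_s=v+z$ for
every $s$, \eqref{sign} gives $(v+z-1)E[\Phi]\ge0$. By Lemmas
\ref{lem:fast} and \ref{lem:slow}, $Q[\Phi]\ge cz^2|k|^2$, and
Proposition \ref{prop:crit} applies.
\end{proof}

\section{Ranges of Proportional Width}\label{sec:prop}

In this section we normalize $d_2=1$ and write
\[
\al:=d_1,\quad\ep:=1-\al,\quad\del:=d_N-1,\quad
\sig_j:=d_j-1\in[0,\del]\ \ (j\ge2),\quad\Lambda:=\log\frac2\ep.
\]
Condition \eqref{cond2} is $\del\Lambda\le c_0$. Since $\Lambda\ge\log2$,
we may assume $\del\le1/4$. We choose
\begin{equation}\label{par2}
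p:=1+\al,\qquad D:=\frac{\ep^2}{4},
\end{equation}
and put $w:=(1-v)_+$. The letter $C$ denotes absolute constants, which
may change from line to line. In particular they do not depend on $\al$
or $N$.

\subsection{The two-group functional}
We describe the composition of the competitors by
\[
\pi_j:=\frac{r_j}{z}\ \ (j\ge2),\qquad
F_s:=\sum_{\sig_j>s}\pi_j\ \ (0\le s\le\del),\qquad
\bar\sig:=\sum_{j\ge2}\sig_j\pi_j=\int_0^\del F_s\,ds.
\]
Set $\zeta:=\nabla\log z$, $g:=\zeta+k$, and
\[
W_j:=\sig_j(\pi_jg+\nabla\pi_j),\qquad
W:=\sum_{j\ge2}W_j=\bar\sig g+\nabla\bar\sig.
\]
Since $p-1=d_1=\al$, expanding $\nabla E$ in \eqref{Q} gives
\[
Q[\Psi]=\sum_i\nabla\Psi_i\cdot\big(d_i\nabla r_i+(d_i-\al)r_ik\big)
+\al\sum_i\Psi_i\,k\cdot\big((d_i-1)\nabla r_i+(d_i-\al-D)r_ik\big).
\]
In the new variables this reads
\begin{equation}\label{Qp}
\begin{split}
Q[\Psi]={}&\al\nabla\Psi_1\cdot\nabla v-\al\Psi_1\,k\cdot(\ep\nabla v+Dvk)\\
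&+z\sum_{j\ge2}\nabla\Psi_j\cdot\big(\pi_j(\zeta+\ep k)+\nabla\pi_j+W_j\big)\\
&+\al z\sum_{j\ge2}\Psi_j\,k\cdot\big(W_j+(\ep-D)\pi_jk\big).
\end{split}
\end{equation}
For a function $f$ of $(v,z)$ alone, it reduces to
\begin{equation}\label{Qf}
\begin{split}
Q[f]={}&\al\nabla f_v\cdot\nabla v-\al f_v\,k\cdot(\ep\nabla v+Dvk)\\
&+z\nabla f_z\cdot(\zeta+\ep k+W)+\al zf_z\,k\cdot\big(W+(\ep-D)k\big).
\end{split}
\end{equation}

We measure all gradients by the quantity $\cN\ge0$ given by
\[
\cN^2:=\frac{w^\al}{z^p}|\nabla v|^2+|\zeta|^2+\mu|k|^2+I,\qquad
\mu:=\ep+\bar\sig,\qquad I:=\int_0^\del\frac{|\nabla F_s|^2}{F_s+\ep}\,ds.
\]
Let $M:=\int_0^\del|\nabla F_s|\,ds$. The Cauchy--Schwarz inequality and
$\mu\le5/4$ give
\begin{equation}\label{elem}
|\nabla\bar\sig|^2\le M^2\le\min\{\mu,2\del\}\,I,\qquad
\mu|g|^2\le3\big(|\zeta|^2+\mu|k|^2\big),
\end{equation}
and hence
\begin{equation}\label{W}
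|W|\le\bar\sig|g|+M\le3\sqrt\mu\,\cN.
\end{equation}

\begin{lem}\label{lem:base}
The function $\Phi^0:=A(v)+z^p/p$ satisfies
\[
Q[\Phi^0]\ge\al z^p\Big(\frac18\cN^2-7I\Big).
\]
\end{lem}

\begin{proof}
By \eqref{Qf}, \eqref{A} and $D=\ep^2/4$,
\[
Q[A(v)]=\al w^p\Big|\nabla\log v+\frac\ep2k\Big|^2
+\al p\frac{w^\al}{v}|\nabla v|^2\ge\al w^\al|\nabla v|^2,
\]
and
\[
Q[z^p/p]=\al z^p\Big(|\zeta|^2+\ep\,\zeta\cdot k+(\ep-D)|k|^2
+\bar\sig|g|^2+g\cdot\nabla\bar\sig\Big).
\]
The first three terms in the parentheses add up to at least
$\frac12|\zeta|^2+\frac\ep4|k|^2$. The fourth is at least
$\frac{\bar\sig}2|k|^2-\frac14|\zeta|^2$, since $\bar\sig\le1/4$.
Finally, by \eqref{elem},
\[
|g\cdot\nabla\bar\sig|\le\sqrt{\mu|g|^2I}\le\frac18\big(|\zeta|^2+\mu|k|^2\big)+6I.
\]
Adding these estimates proves the lemma.
\end{proof}

\subsection{An entropy for the composition}
To compensate for the term $-7I$, we introduce
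\[
\cH:=\int_0^\del\phi(F_s)\,ds,\qquad\phi(F):=(F+\ep)\log(F+\ep).
\]
For $\ep=0$, $-\cH$ is the cumulative residual entropy \cite{RCVW} of the
distribution of the rates. On $[0,1]$ we have
\begin{equation}\label{phi}
\phi''=\frac1{F+\ep},\qquad|\phi|\le2,\qquad|\phi'|\le3\Lambda,\qquad
(\phi')^2\le C\phi''.
\end{equation}

The product $z^p\cH$ would destroy the sign condition in Proposition
\ref{prop:crit}, since $E[z^p\cH]$ does not vanish on $\{v+z=1\}$. We
therefore modify the weight near this set. Fix once and for all
$\beta\in C_c^\infty((1/2,2))$ with $\beta(1)=0$, $\beta'(1)=1$ and
$|\beta|\le1/8$, extend it by zero, and define
\[
\om(v,z):=z^p+p\,z^{p+1}\beta\Big(\frac wz\Big),\qquad
\Sigma:=\{z/2<w<2z\}.
\]

\begin{lem}[The Weight]\label{lem:weight}
The function $\om$ is smooth on $(0,\infty)^2$, and
\begin{itemize}
\item[(i)] $\frac12z^p\le\om\le\frac32z^p$ and
$z|\om_z|+z^2|\om_{zz}|\le Cz^p$;
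\item[(ii)] $|\om_v|+z|\om_{vv}|+z|\om_{vz}|\le Cz^p\,\bone_\Sigma$;
\item[(iii)] $|v\om_v+z\om_z|\le C|z^p-w^p|$.
\end{itemize}
\end{lem}

\begin{proof}
The function $\om-z^p$ is supported in $\Sigma$, where $v+w=1$ and $z<2$.
It is smooth and homogeneous of degree $p+1$ in $(w,z)$. This proves
smoothness, (i) and (ii). With $\xi:=w/z$, we compute
\[
v\om_v+z\om_z=p\,z^p\big(1-\beta'(\xi)+(p+1)z\beta(\xi)\big).
\]
The last factor is bounded by $C|1-\xi|\le C|1-\xi^p|$, which gives (iii).
\end{proof}

\begin{lem}\label{lem:corr}
We have
\[
Q[\om\cH]\ge\frac12z^pI-C\big(\sqrt\del+\del\Lambda\big)z^p\cN^2.
\]
\end{lem}

\begin{proof}
Integrals without limits are taken over $s\in(0,\del)$, and $\phi'$,
$\phi''$ are evaluated at $F_s$. Let $e_{js}:=\bone_{\{s<\sig_j\}}-F_s$,
so that $\partial F_s/\partial r_j=e_{js}/z$ for $j\ge2$. For
$\Psi=\om\cH$ we have $\Psi_1=\om_v\cH$ and, for $j\ge2$,
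\begin{align*}
\Psi_j&=\om_z\cH+\frac\om z\int\phi'e_{js}\,ds,\\
\nabla\Psi_j&=\cH\nabla\om_z+\Big(\om_z-\frac\om z\Big)\nabla\cH
+\frac1z\int e_{js}\big(\phi'\,(\nabla\om-\om\zeta)+\om\phi''\,\nabla F_s\big)\,ds.
\end{align*}
Note that $\sum_je_{js}\pi_j=0$ and $\sum_je_{js}\nabla\pi_j=\nabla F_s$.
With $T_s:=\sum_je_{js}W_j$, formula \eqref{Qp} therefore yields
$Q[\om\cH]=\om I+R_1+R_2+R_3+R_4$, where
\begin{align*}
R_1&:=\cH\,Q[\om],\\
R_2&:=\nabla\cH\cdot\big(\al\om_v\nabla v+(z\om_z-\om)(\zeta+\ep k+W)
+\nabla\om-\om\zeta\big),\\
R_3&:=(\nabla\om-\om\zeta+\al\om k)\cdot\int\phi'\,T_s\,ds,\\
R_4&:=\om\int\phi''\,\nabla F_s\cdot T_s\,ds.
\end{align*}
Since $\om\ge z^p/2$, it suffices to bound these four terms from below.

On $\Sigma$ we have $v<1$ and $|\nabla v|^2\le2z\cN^2\le4\cN^2$. Hence
Lemma \ref{lem:weight} gives
\[
|\om_v\nabla v|+|\nabla\om|+z|\nabla\om_z|\le Cz^p\cN,\qquad
|\nabla\om_v\cdot\nabla v|\le Cz^p\cN^2.
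\]
By \eqref{W} and $D\le\ep\le\mu$, we also have
\[
\ep|k|+|\zeta+\ep k+W|\le C\cN,\qquad|k||W|+\ep|k|^2\le C\cN^2.
\]
Thus $|Q[\om]|\le Cz^p\cN^2$ by \eqref{Qf}. By \eqref{phi},
$|\cH|\le2\del$ and $|\nabla\cH|^2\le C\del I$. Consequently,
\[
|R_1|\le C\del z^p\cN^2,\qquad|R_2|\le C\sqrt\del\,z^p\cN^2.
\]

Next, $\sum_{\sig_j>s}\sig_j\pi_j=sF_s+\int_s^\del F_{s'}\,ds'$, and so
\begin{equation}\label{T}
T_s=S_s\,g+s\nabla F_s+\int_s^\del\nabla F_{s'}\,ds'-F_s\nabla\bar\sig,\qquad
S_s:=\sum_{\sig_j>s}\sig_j\pi_j-F_s\bar\sig.
\end{equation}
Both terms of $S_s$ lie in $[0,\del F_s]$, so $|S_s|\le\del F_s$. By \eqref{W},
\[
\int|T_s|\,ds\le\del\big(\bar\sig|g|+3M\big)\le C\del\sqrt\mu\,\cN.
\]
Since $|\phi'|\le3\Lambda$ and $\sqrt\mu\,|k|\le\cN$, we get
$|R_3|\le C\del\Lambda z^p\cN^2$.

For $R_4$ we use the ordering of the rates. The step function
$s\mapsto\phi''(F_s)$ is positive and nondecreasing. Up to finitely many
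points, it is a nonnegative combination of indicator functions of
intervals $(s_0,\del)$. For each such interval,
\[
\int_{s_0}^\del\nabla F_s\cdot\int_s^\del\nabla F_{s'}\,ds'\,ds
=\frac12\Big|\int_{s_0}^\del\nabla F_s\,ds\Big|^2\ge0.
\]
Hence the second and third terms of $T_s$ in \eqref{T} contribute
nonnegative amounts to $R_4$. For the other two, $F_s\phi''(F_s)\le1$
and \eqref{elem} give
\[
R_4\ge-\om\big(\del|g|M+M^2\big)\ge-C\del z^p\cN^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:2}}]
Let $\Phi:=\Phi^0+14\al\,\om\cH$, and recall that
$\del\le c_0/\log2$. Since $|\om\cH|\le3\del z^p$, we have $\Phi\ge0$
if $c_0$ is small.

The function $\cH$ is homogeneous of degree zero in $r$, so
\[
E[\Phi]=z^p-w^p+14\al\,\cH\,(v\om_v+z\om_z).
\]
By Lemma \ref{lem:weight} (iii), the last term is at most
$C\del|z^p-w^p|$ in absolute value. If $c_0$ is small, \eqref{sign} then
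gives $(v+z-1)E[\Phi]\ge0$.

Finally, Lemmas \ref{lem:base} and \ref{lem:corr} yield
\[
Q[\Phi]\ge\al z^p\Big(\frac18-C\big(\sqrt\del+\del\Lambda\big)\Big)\cN^2
\ge\frac{\al\ep}{16}\,z^p|k|^2
\]
if $c_0$ is small. All three smallness requirements involve only
absolute constants. Proposition \ref{prop:crit} now gives \eqref{select}.
\end{proof}

\section{Dirichlet Problems}\label{sec:dir}

Under the Dirichlet condition $\theta$ can be superharmonic, which is
impossible for a nonconstant solution of the Neumann problem. A weighted
form of the classical Volterra functional (see \cite{G,NSW}) is then
sufficient.

\begin{proof}[Proof of Theorem {\rm\ref{thm:3}}]
On the open set $\{\theta>m\}$ we have $\Delta(\theta-m)>0$, while
$\theta-m\le0$ on its boundary. The set is therefore empty, and
$d_1\Delta\theta=\theta(\theta-m)\le0$. Moreover $\Delta\theta\not\equiv0$,
since $\theta$ is positive in $\Om$ and vanishes on $\bO$.

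Let $v:=u_1/\theta$ and $U:=\sum_iu_i$. By Hopf's lemma and boundary
regularity, $v$, $1/v$ and $\theta|\nabla v|$ are bounded in $\Om$,
locally uniformly for $t>0$. Define
\[
L(t):=\int_\Om\Big(\theta^2(v-1-\log v)+\theta\sum_{j\ge2}u_j\Big)\,dx\ge0.
\]
By \eqref{theta},
\[
\theta\,(u_1)_t=d_1\operatorname{div}(\theta^2\nabla v)+\theta(\theta-U)u_1,
\]
and the field $\theta^2\nabla v=\theta\nabla u_1-u_1\nabla\theta$ vanishes
on $\bO$. For $j\ge2$, Green's formula gives
\[
\frac d{dt}\int_\Om\theta u_j\,dx
=\int_\Om\big((d_j-d_1)u_j\Delta\theta+\theta(\theta-U)u_j\big)\,dx.
\]
We multiply the first identity by $1-1/v$, integrate by parts, and add
the others. The result is
\[
-L'(t)=\int_\Om\Big(d_1\theta^2|\nabla\log v|^2+\theta(U-\theta)^2
+|\Delta\theta|\sum_{j\ge2}(d_j-d_1)u_j\Big)\,dx.
\]
Each of the three terms is thus integrable over $\Om\times(1,\infty)$.

The solution is bounded, and its time translates are precompact in
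$C_{\rm loc}(\cO\times\R)$ by parabolic estimates. Let $u^\infty$ be a
limit of translates with $t_l\to\infty$. Then $\sum_iu_i^\infty=\theta$,
and $u^\infty_j$ vanishes at all times on the nonempty open set
$\{\Delta\theta<0\}$ for $j\ge2$. By the strong maximum principle,
$u^\infty=(\theta,0,\dots,0)$. This proves \eqref{select}.
\end{proof}

\end{document}
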